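\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question*}{Question}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\PP}{\mathsf P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Negative curvature frees the low spectrum of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a smooth convex domain in $\R^n$, the second Dirichlet eigenvalue and the first positive Neumann eigenvalue have multiplicity at most $n$. We prove that in hyperbolic space of any dimension $n\geq3$ these multiplicities are unbounded. In fact, up to a small common factor, every finite list of positive numbers, with any repetitions, is the list of the first Dirichlet gaps $\lambda_{k+1}-\lambda_1$ of a smooth strictly convex domain. It is also the list of the first positive Neumann eigenvalues of such a domain. Both statements fail when $n=2$. The proof builds on the necks with which Bourni et al.\ \cite{BCN} and Khan and Nguyen \cite{KN} made the fundamental gap small, and uses them to make a convex domain behave like a complete graph.
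\end{abstract}

\section{Introduction}

We are concerned with the lowest eigenvalues of the Laplace--Beltrami operator on a bounded, geodesically convex domain $\Omega$ in hyperbolic space $\Hy^n$. Repeated according to multiplicity, the Dirichlet and Neumann eigenvalues form two sequences
\[
0<\lambda_1<\lambda_2\leq\lambda_3\leq\dots,\qquad 0=\mu_0<\mu_1\leq\mu_2\leq\dots.
\]
The first ones that can be multiple are $\lambda_2$ and $\mu_1$, and bounding their multiplicity is a classical problem of spectral geometry.

On surfaces the multiplicity is controlled by topology. Cheng's nodal argument \cite{Cheng} bounds it by three on any simply connected domain (see also \cite{Nad}), and Lin \cite{Lin} showed that $\lambda_2$ is at most double on a smooth convex planar domain. The planar problem and its relation to nodal sets are still being studied; see \cite{Mult}, and \cite{Sun} for nodal sets of convex domains in $\R^n$. In dimensions three and higher, topology gives no control. Colin de Verdi\`ere \cite{CdV86,CdV87} proved that any finite part of the spectrum of a closed manifold, multiplicities included, can be prescribed by choosing the metric. When the metric is flat and the domain is convex, however, a bound reappears.

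\begin{theorem*}[Klartag \cite{Kl}, Barthe--Klartag \cite{BK}]
If $\Omega\subset\R^n$ is a smooth bounded convex domain, then $\mu_1$ and $\lambda_2$ have multiplicity at most $n$.
\end{theorem*}

Klartag proved the Neumann statement, and Barthe and Klartag extended it to log-concave measures. The Dirichlet statement follows by applying their result to the square of the ground state, which is log-concave by \cite{BL}. The ball shows that the bound is sharp. These two lines of work leave the following question between them.

\begin{question*}
Let $n\geq3$. Are the multiplicities of $\lambda_2$ and $\mu_1$ on convex domains in $\Hy^n$ bounded in terms of $n$? If not, does Colin de Verdi\`ere's theorem survive when the metric is fixed and only a convex domain may be chosen?
\end{question*}

Convexity is known to be a weaker constraint in negative curvature. Shih \cite{Shih} found a convex domain in $\Hy^2$ whose ground state is not log-concave. Bourni, Clutterbuck, Nguyen, Stancu, Wei and Wheeler \cite{BCN} showed that $\lambda_2-\lambda_1$ can be arbitrarily small for convex domains of fixed diameter in $\Hy^n$. Khan and Nguyen \cite{KN} proved that the scale-invariant gap can be arbitrarily small in every manifold with a negatively curved tangent plane. Later work treats convex potentials \cite{CJN,Ja}, horoconvex domains \cite{DENW}, and Neumann eigenfunctions in $\Hy^2$ \cite{Hat}. The examples in \cite{BCN,KN} bring two distinct eigenvalues close together, and do not make any eigenvalues coincide. For $n\geq3$, we know of no earlier upper bound in the Question, and of no earlier example with multiplicity larger than $n$.

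We answer the Question in every dimension and for both boundary conditions.

\begin{theorem}\label{thm:D}
Let $n\geq3$ and $0<a_1\leq a_2\leq\dots\leq a_N$. For every sufficiently small $\epsilon>0$, there is a bounded convex domain $\Omega\subset\Hy^n$ such that
\[
\lambda_{k+1}(\Omega)-\lambda_1(\Omega)=\epsilon a_k\quad(1\leq k\leq N),\qquad \lambda_{N+2}(\Omega)>\lambda_{N+1}(\Omega).
\]
The domain can be chosen to be smooth with positive principal curvatures, or to be a polyhedron.
\end{theorem}

\begin{theorem}\label{thm:N}
Let $n\geq3$ and $0<a_1\leq a_2\leq\dots\leq a_N$. For every sufficiently small $\epsilon>0$, there is a bounded convex domain $\Omega\subset\Hy^n$ such that
\[
\mu_k(\Omega)=\epsilon a_k\quad(1\leq k\leq N),\qquad \mu_{N+1}(\Omega)>\mu_N(\Omega).
\]
The domain can be chosen to be smooth with positive principal curvatures, or to be a polyhedron.
\end{theorem}

Taking $a_1=\dots=a_N$ shows that every positive integer is the multiplicity of $\lambda_2$, and of $\mu_1$, on some convex domain in $\Hy^3$. By Cheng's bound, the hypothesis $n\geq3$ cannot be removed. Our domains are large, and we make no claim about domains of bounded diameter or about horoconvex domains.

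The main idea comes from \cite{BCN,KN}. In negative curvature a convex domain can have a neck whose cross-slices have a very large principal eigenvalue, and low eigenfunctions decay rapidly there. Khan and Nguyen combine this with a continuity argument that balances the two sides of one neck. We use many necks, and balance all of them at once. The plan of imitating a complete graph and correcting the error by a topological argument is Colin de Verdi\`ere's \cite{CdV87}. The weighted estimates and the interaction matrix are in the manner of Agmon \cite{Ag} and Helffer--Sj\"ostrand \cite{HS}. What is new is the geometry, which fits a non-planar graph with independently adjustable edges inside a convex set.

\section{An overview of the argument}

An exact multiplicity is a condition of high codimension, so it cannot be obtained by approximation alone. We represent the low eigenvalues of $\Omega$ by a symmetric matrix, and construct families of domains in which every entry of this matrix can be moved. Section~\ref{sec:prelim} sets up this reduction.

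\subsection{Dirichlet boundary conditions}

In the upper half-space, a convex domain may contain a thick region close to the ideal boundary. Such a region, which we call a \emph{well}, can be joined to the rest of the domain by a neck whose Euclidean width at height $y$ is about $y^2$. In Section~\ref{sec:domains} we place $N+1$ identical wells side by side and stretch them all along one more horizontal direction. This extra direction is the reason we need $n\geq3$. Tunneling through the necks is much weaker than the spacing of the eigenvalues of a well, so each well acts as a single vertex despite its length.

Each pair of wells is assigned its own position along the long direction. There we put a \emph{gate}, a place where the two necks may be left wider than elsewhere. Widening a neck of a convex set would widen it all the way down and disturb the well. We therefore begin with wide necks, and narrow their upper parts away from the gates.

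Section~\ref{sec:necks} shows that two wells interact far more strongly when their gate is open than when it is closed, whatever the other gates do. This controls the off-diagonal entries. In Section~\ref{sec:tuning}, a slight stretching of each well controls the diagonal entries.

\subsection{Neumann boundary conditions}

With Neumann conditions there is no exponential decay. Instead, a region close to the ideal boundary conducts very well, while a neck has large resistance. In Section~\ref{sec:neumann} the vertices are horizontal rows and the edges are narrow wires. A wire runs much closer to the ideal boundary than the rows that it crosses, and the neck between them insulates one from the other.

\section{Convex domains and their effective matrices}\label{sec:prelim}

\subsection{The coordinates}
We use the model $\Hy^n=\{(x,y):x\in\R^{n-1},\ y>0\}$ with metric $y^{-2}(|dx|^2+dy^2)$. The chart
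\begin{equation}\label{eq:chart}
(x,y)\mapsto(x,\,|x|^2+y^2)
\end{equation}
takes geodesics to straight segments. Hence vertical half-spaces are convex, and
\begin{equation}\label{eq:convex}
\begin{aligned}
&\{y^2>g(x)\}\ \text{is convex if $g+|x|^2$ is convex},\\
&\{y^2<g(x)\}\ \text{is convex if $g+|x|^2$ is concave}.
\end{aligned}
\end{equation}

\subsection{The target matrix}
Fix $a_1,\dots,a_N$. We write $e=\{i,j\}$ for a pair of distinct elements of $\{0,\dots,N\}$, and number the $E=\binom{N+1}{2}$ pairs by $k_e\in\{1,\dots,E\}$. Let $\one=(1,\dots,1)\in\R^{N+1}$. The following lemma is well known; compare \cite{CdV87,Sou}.

\begin{lemma}\label{lem:B}
There is a symmetric matrix $B$ of size $N+1$ with eigenvalues $0,a_1,\dots,a_N$ such that $B\one=0$ and $B_{ij}<0$ for all $i\neq j$.
\end{lemma}

\begin{proof}
Let $Q_k$ be the orthogonal projection onto the vectors that are supported in $\{0,\dots,k\}$ and have sum zero. The ranges are nested and have dimension $k$. The off-diagonal entries of $Q_k$ are non-positive, and those of $Q_N$ are negative. Take $B=a_1Q_N+\sum_{k=2}^N(a_k-a_{k-1})Q_{N+1-k}$.
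\end{proof}

\subsection{The effective matrix}
Let $\Omega$ be a bounded convex domain, and extend its eigenfunctions by zero. Let $\PP$ be the orthogonal projection of $L^2(\Hy^n)$ onto the span of the eigenfunctions for $\lambda_1,\dots,\lambda_{N+1}$ in the Dirichlet case, or for $\mu_1,\dots,\mu_N$ in the Neumann case. Put $V=\R^{N+1}$ in the first case and $V=\one^\perp\subset\R^{N+1}$ in the second.

\begin{definition}
Let $J:V\to L^2(\Hy^n)$ be linear. The pair $(\Omega,J)$ is \emph{admissible} if the next eigenvalue is strictly larger than those just listed and $\PP J$ is injective. Its \emph{effective matrix} is
\[
\Phi=U^*(-\Delta)U,\qquad\text{where } U=\PP J\,(J^*\PP J)^{-1/2}.
\]
\end{definition}

Since $U$ is an isometry onto the range of $\PP$, the eigenvalues of $\Phi$ are exactly the listed eigenvalues of $\Omega$. The next statement replaces the intermediate value theorem used in \cite{KN}. It is proved in Appendix~\ref{app}.

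\begin{proposition}\label{prop:cont}
Let $(\Omega_\alpha,J_\alpha)$ be admissible pairs depending continuously on a point $\alpha$ of a closed box in $\R^m$, where domains carry the Hausdorff metric. Let $\Lambda_1,\dots,\Lambda_m$ be affine functions of the effective matrix. Suppose that each $\Lambda_l$ is positive on one of the two faces perpendicular to the $l$-th axis and negative on the other. Then there is an admissible pair for which all the $\Lambda_l$ vanish. Its domain can be chosen smooth with positive principal curvatures, or polyhedral.
\end{proposition}

\section{Proof of Theorem \ref{thm:D}}\label{sec:domains}

The proof occupies this section and the next two. The substitution $u=y^{(n-2)/2}v$ turns the Dirichlet problem into
\[
-\Delta_{\R^n}v=\kappa'y^{-2}v,\qquad \kappa'=\lambda-\tfrac{n(n-2)}4 .
\]
In these three sections, gradients, integrals and the $L^2$ norm $\|\cdot\|$ are Euclidean. We call $\kappa'$ the eigenvalue and normalize eigenfunctions by $\int v^2y^{-2}=1$. We write
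\[
q_{\kappa'}(u,v)=\int\big(\nabla u\cdot\nabla v-\kappa'y^{-2}uv\big),\qquad q_{\kappa'}(v)=q_{\kappa'}(v,v).
\]
Hardy's inequality $\|v/y\|\leq2\|\partial_yv\|$ will be used throughout.

There are four parameters, chosen in this order: $\delta\in(0,1)$ small depending only on $n$, then $A$ large, then $r$ small, and finally $h\to0$. We set
\[
w=Ah,\qquad y_0=\tfrac12\sqrt\delta\,r .
\]
Constants $c,C$ may depend on $n,N,\delta,A$, and constants with a subscript $r$ may also depend on $r$. The symbols $O$ and $o$ refer to $h\to0$, with everything else fixed.

\subsection{The domains}
Write $x=(\xi,s)$ with $\xi\in\R$ and $s=(s_1,\dots,s_{n-2})$. Put
\[
s_e=k_er^{-2},\qquad L=(E+1)r^{-2},\qquad \Pi=(0,L)\times(0,1)^{n-3}.
\]
Fix a smooth function $b:\R\to[0,1]$ which equals $1$ on $[-1,1]$, is supported in $[-5,5]$, and satisfies $b''\leq2$. For $p=(p_e)\in[0,1]^E$ and $0\leq i\leq N$, let
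\[
\rho_i(s_1)=r^2+\sum_{e\ni i}p_e\,b(s_1-s_e).
\]
The gate $e$ is \emph{closed} if $p_e=0$ and \emph{open} if $p_e=1$.

\begin{definition}[The domains $\Omega_p$]
The domain $\Omega_p$ is the set of points which satisfy
\begin{gather}
-\tfrac\pi2<\xi<\pi N+\tfrac\pi2,\qquad s\in\Pi,\qquad y>h,\qquad y^2+2|x|^2<100L^2,\label{eq:d1}\\
|\sin\xi|<w+y^2/\delta,\label{eq:d2}\\
|\xi-\pi i|-\tfrac12(\xi-\pi i)^2<y^2+\rho_i(s_1)\qquad(0\leq i\leq N).\label{eq:d3}
\end{gather}
We also write $\Omega_p^+=\Omega_p\cap\{y>w\}$.
\end{definition}

By \eqref{eq:convex}, $\Omega_p$ is convex. It is bounded and depends continuously on $p$. The last inequality of \eqref{eq:d1} is no restriction for $y\leq3$. The $i$-th inequality of \eqref{eq:d3} is no restriction if $|\xi-\pi i|\geq2$, if $y\geq1$, or if $\rho_i\geq1$.

By \eqref{eq:d2}, the part of $\Omega_p$ where $y\leq2r$ splits into $N+1$ pieces, the $i$-th of which lies in $|\xi-\pi i|<\frac12$. We call it the $i$-th \emph{neck}. For $y\leq y_0$ and $w\leq r^2/4$, inequality \eqref{eq:d2} gives $|\xi-\pi i|<r^2$ in this neck, so \eqref{eq:d3} holds automatically. Thus $\Omega_p\cap\{y<y_0\}$ does not depend on $p$. It is the union of $N+1$ \emph{wells} $\W_0,\dots,\W_N$, which are translates of $\Sigma\times\Pi$, where
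\[
\Sigma=\{(\xi,y):\ h<y<y_0,\ |\xi|<\arcsin(w+y^2/\delta)\}.
\]
Let $\Gamma_i=\partial\W_i\cap\{y=y_0\}$ be the top of the $i$-th well. The rest of $\partial\W_i$ lies in $\partial\Omega_p$.

\subsection{The cross-slices}
For a point of $\Omega_p$, let $\ell$ be the length of the largest segment in $\Omega_p$ that passes through the point and is parallel to the $\xi$-axis. From \eqref{eq:d1} and \eqref{eq:d2},
\begin{equation}\label{eq:ell}
\ell\leq\pi(N+1)\min\{1,\ w+y^2/\delta\}.
\end{equation}
In particular,
\begin{equation}\label{eq:ellK}
\ell\leq Cy\ \text{ on }\Omega_p,\qquad \ell\leq Ky\ \text{ on }\Omega_p^+,\qquad\text{where } K=2\pi(N+1)/\sqrt\delta .
\end{equation}
It is important that $K$ does not depend on $A$. From \eqref{eq:d3} we get the much stronger bound
\begin{equation}\label{eq:ellclosed}
\ell\leq20r^2\quad\text{at points of the $i$-th neck where }\rho_i=r^2 .
\end{equation}
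The principal eigenvalue of a slice is $\pi^2/\ell^2$, so
\begin{equation}\label{eq:slice}
\int(\partial_\xi v)^2\geq\pi^2\int v^2\ell^{-2}\qquad\text{for }v\in H^1_0(\Omega_p).
\end{equation}

\subsection{The principal eigenvalue of a well}
Let $\gamma_1<\gamma_2$ be the first two Dirichlet eigenvalues of the box $\Pi$, and let $Y(s)$ be its positive ground state with $\int Y^2=1$. Let $\kappa$ be the principal eigenvalue of a well, and let $\phi_i$ be the positive normalized eigenfunction of $\W_i$, extended by zero. Variables separate:
\[
\phi_i=\varphi(\xi-\pi i,y)\,Y(s).
\]
By Steiner symmetrization in $\xi$ and simplicity of the ground state, $\varphi(\xi,y)\leq\varphi(0,y)$.

On $\{|\xi|<w,\ h<y<\sqrt Ah\}\times\Pi$, use the test function
\[
\cos\Big(\frac{\pi\xi}{2w}\Big)\sqrt y\,\sin\Big(\frac{2\pi\log(y/h)}{\log A}\Big)Y(s).
\]
It gives $\kappa\leq\frac14+4\pi^2(\log A)^{-2}+\frac{\pi^2}{4A}+\gamma_1Ah^2$. We fix $A$ so large that, for small $h$,
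\begin{equation}\label{eq:kappa}
\kappa\leq\frac14+\frac1{K^2}<\kappa^*:=\frac14+\frac{\pi^2}{2K^2}.
\end{equation}
From now on $q=q_\kappa$.

\section{Bounding eigenfunctions through the necks}\label{sec:necks}

\subsection{A weighted estimate}
In \cite{KN}, the comparison between the eigenvalue of the domain and that of its cross-slices yields a differential inequality for the mass of a slice. We use the same comparison in integrated form, since our weights must also vary along the wells.

\begin{lemma}\label{lem:agmon}
Let $0\leq\kappa'\leq\kappa^*$, and let $\Psi$ be a Lipschitz function on $\Omega_p^+$ with $|\nabla\Psi|\leq1/\ell$. Then
\[
\|\nabla(e^\Psi v)\|^2\leq C\,q_{\kappa'}(v,e^{2\Psi}v)\qquad\text{for all }v\in H_0^1(\Omega_p^+).
\]
\end{lemma}

\begin{proof}
Put $f=e^\Psi v$. Hardy's inequality, \eqref{eq:ellK} and \eqref{eq:slice} give
\[
q_{\kappa'}(f)\geq\int(\partial_\xi f)^2-\frac{\pi^2}{2K^2}\int f^2y^{-2}\geq\frac{\pi^2}2\int f^2\ell^{-2}\geq\frac{\pi^2}{2K^2}\int f^2y^{-2}.
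\]
Therefore $\|\nabla f\|^2\leq Cq_{\kappa'}(f)$. Moreover,
\[
q_{\kappa'}(v,e^{2\Psi}v)=q_{\kappa'}(f)-\int|\nabla\Psi|^2f^2\geq(1-2\pi^{-2})\,q_{\kappa'}(f).\qedhere
\]
\end{proof}

By \eqref{eq:ell}, we have $1/\ell\geq c_1/w$ wherever $y\leq\sqrt w$, with $c_1=\delta/(2\pi(N+1))$. Fix a cutoff $\chi(y)$ which vanishes for $y\leq w$, equals $1$ for $y\geq2w$, and satisfies $|\chi'|\leq2/y$.

\begin{lemma}\label{lem:decay}
Let $v$ be a normalized eigenfunction of $\Omega_p$ or of a well, with eigenvalue $\kappa'\leq\kappa^*$. Then
\[
\int_{\{y>t\}}v^2y^{-2}\leq Ce^{-2c_1t/w}\quad(2w\leq t\leq\sqrt w),\qquad \int_{\{y>\sqrt w\}}|\nabla v|^2\leq Ce^{-c/\sqrt h}.
\]
\end{lemma}

\begin{proof}
Let $\Psi=c_1w^{-1}(\min\{y,\sqrt w\}-2w)_+$. It vanishes where $\chi'\neq0$, so the equation for $v$ gives $q_{\kappa'}(\chi v,e^{2\Psi}\chi v)=\int|\chi'|^2v^2\leq4$. Apply Lemma~\ref{lem:agmon} to $\chi v$, and then Hardy's inequality.
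\end{proof}

The amount of $\phi_i$ that reaches the top of the well will set the scale of the low spectrum. Define $\theta>0$ by
\[
\theta^2=\int_{\{y>y_0/4\}}\phi_i^2y^{-2}.
\]
It depends continuously on $h$, and $\theta\leq Ce^{-c/\sqrt h}$ by Lemma~\ref{lem:decay}.

\subsection{Each well contributes one eigenvalue}

\begin{lemma}\label{lem:gap}
For small $h$ and all $p$, the $(N+2)$-th eigenvalue of $\Omega_p$ is at least $\kappa+c_rh^2$.
\end{lemma}

\begin{proof}
We first bound the second eigenvalue of one well. Since $y>h$, a separated eigenfunction whose $s$-factor is not $Y$ has eigenvalue at least $\kappa+(\gamma_2-\gamma_1)h^2$.

Among eigenfunctions with $s$-factor $Y$, the second eigenvalue stays a fixed distance above $\kappa$ as $h\to0$. Suppose that this fails along some sequence. The dilated domains $h^{-1}\Sigma$ converge locally to the half-strip $\Sigma_\infty=\{|\xi|<A,\ y>1\}$, and eventually contain every bounded part of it. Hence $\limsup\kappa$ is at most the infimum of $\int|\nabla f|^2/\int f^2y^{-2}$ over functions on $\Sigma_\infty$ that vanish on its boundary. By Lemma~\ref{lem:decay}, the two dilated eigenfunctions lose no mass at infinity. A subsequence therefore converges to two orthogonal minimizers on $\Sigma_\infty$. This is impossible, because a minimizer cannot vanish in a connected domain.

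So the $(N+2)$-th eigenvalue of $\W_0\cup\dots\cup\W_N$ is at least $\kappa+3c_rh^2$, for a suitable $c_r>0$. Suppose that $\Omega_p$ had $N+2$ orthonormal eigenfunctions with eigenvalues below $\kappa+c_rh^2$. Multiply them by a cutoff which equals $1$ for $y\leq y_0/2$ and vanishes for $y\geq y_0$. By Lemma~\ref{lem:decay}, this changes them by $O(e^{-c/\sqrt h})$ in the norm $\|\nabla\cdot\|$. We obtain an $(N+2)$-dimensional space of test functions in the wells with Rayleigh quotients below $\kappa+2c_rh^2$, which is a contradiction.
\end{proof}

\subsection{The interaction between two wells}
The flux of $\phi_i$ through $\Gamma_i$ is the functional
\[
\nu_i(v)=-q(\phi_i,v),\qquad v\in H_0^1(\Omega_p).
\]
It depends only on the values of $v$ near $\Gamma_i$. It is non-negative when $v\geq0$, as one sees by testing the equation for $\phi_i$ with $\min\{v,t\phi_i\}$ and letting $t\to\infty$. Furthermore,
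\begin{equation}\label{eq:nu}
|\nu_i(v)|\leq C\theta\|\nabla v\|.
\end{equation}
To see this, multiply $v$ by a cutoff which is supported in $y>y_0/2$ and equals $1$ for $y\geq3y_0/4$. Then use Hardy's inequality for $v$, and Caccioppoli's inequality $\int_{\{y>y_0/2\}}|\nabla\phi_i|^2\leq C\theta^2$.

By Lemma~\ref{lem:agmon} with $\Psi=0$, the form $q$ is coercive on $H_0^1(\Omega_p^+)$. Let $\psi_i\in H_0^1(\Omega_p^+)$ be the solution of
\[
q(\psi_i,v)=\nu_i(v)\qquad\text{for all }v\in H_0^1(\Omega_p^+).
\]
Testing with its negative part shows that $\psi_i\geq0$. Thus $u_i=\phi_i+\psi_i$ is a non-negative solution of $-\Delta_{\R^n}u=\kappa y^{-2}u$ in $\Omega_p^+$. Lemma~\ref{lem:agmon} and \eqref{eq:nu} give
\begin{equation}\label{eq:psi}
\|\nabla(e^\Psi\psi_i)\|\leq C\theta\qquad\text{whenever $|\nabla\Psi|\leq1/\ell$ and $\Psi=0$ near $\Gamma_i$}.
\end{equation}
We define the symmetric interaction matrix $T=T(p)$ by
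\[
\theta^2T_{ij}=q(\psi_i,\psi_j)=\nu_j(\psi_i).
\]
By \eqref{eq:nu} and \eqref{eq:psi}, $0\leq T_{ij}\leq C$. The following proposition is the main step of the proof.

\begin{proposition}\label{prop:gate}
There is a constant $C_1$, depending only on $n$, such that the following holds when $r$ is small and $h$ is small depending on $r$. For $e=\{i,j\}$, and whatever the values of the other coordinates of $p$,
\begin{enumerate}[label=(\roman*)]
\item if $p_e=0$, then $T_{ij}\leq Ce^{-1/(100r)}$;
\item if $p_e=1$, then $T_{ij}\geq e^{-C_1\sqrt\delta/r}$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf The gate is closed.} No pair other than $e$ contains both $i$ and $j$, and the gates are $r^{-2}$ apart. Hence there is a function $\vartheta(s_1)\in[0,1]$ with $|\vartheta'|\leq2r^2$ such that $\vartheta=0$ where $\rho_i>r^2$ and $\vartheta=1$ where $\rho_j>r^2$. Let $\omega(y)=\min\{1,(y/r-1)_+\}$, and define the continuous function
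\[
\Psi=\frac1{100r}\times
\begin{cases}
\vartheta\,\omega&\text{in the $i$-th neck},\\
1-(1-\vartheta)\,\omega&\text{in the $j$-th neck},\\
\vartheta&\text{elsewhere}.
\end{cases}
\]
The derivative $\partial_y\Psi$ is non-zero only at points where \eqref{eq:ellclosed} applies, and there $|\partial_y\Psi|\leq1/(100r^2)\leq1/(5\ell)$. By \eqref{eq:ell}, $|\partial_{s_1}\Psi|\leq r/50\leq1/(2\ell)$ everywhere. Since $y_0<r$, we have $\Psi=0$ near $\Gamma_i$ and $\Psi=1/(100r)$ near $\Gamma_j$. By \eqref{eq:nu} and \eqref{eq:psi},
\[
\theta^2T_{ij}=e^{-1/(100r)}\,\nu_j(e^\Psi\psi_i)\leq C\theta^2e^{-1/(100r)}.
\]

{\bf The gate is open.} For small $r$ and $h$, the integral of $y^{-2}$ over $\Sigma\cap\{y>y_0/4\}$ is at most $1$. Hence $\varphi(0,y_*)\geq\theta$ for some $y_*\in(y_0/4,y_0)$. Let $s^*=(s_e,\frac12,\dots,\frac12)$. Since $Y(s^*)\geq cr$, we have
\[
u_k(\pi k,s^*,y_*)\geq cr\theta\qquad\text{for }k=i,j .
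\]
Join this point to $P=(\pi i,s^*,2)$ by going vertically up to height $2$ and then horizontally. Because the gate is open, a point of this path at height $y$ is the center of a ball of radius $\frac1{10}\min\{y^2/\delta,y,1\}$ contained in $\Omega_p^+$. On the concentric ball of half the radius, Harnack's inequality holds for $u_k$ with a constant depending only on $n$. The number of balls in a chain along the path is at most an absolute constant times
\[
N+\int_{y_0/4}^2\Big(\frac{\delta}{y^2}+\frac1y+1\Big)dy\leq\frac{10\sqrt\delta}r ,
\]
when $r$ is small. Let $\mathcal B$ be the ball of radius $1/20$ about $P$. As $\phi_k$ vanishes there, we conclude that
\[
\psi_i,\psi_j\geq a:=\theta e^{-C_2\sqrt\delta/r}\quad\text{on }\mathcal B,\qquad C_2=C_2(n).
\]

Let $G\in H_0^1(\Omega_p^+)$ solve $q(G,v)=\int_{\mathcal B}v$ for all $v\in H_0^1(\Omega_p^+)$. By coercivity and interior regularity, $G\leq C$ on $\mathcal B$. The function $v=(aG/C-\psi_i)_+$ then vanishes on $\mathcal B$, so $q(v)=-\nu_i(v)\leq0$ and $v=0$. Thus $\psi_i\geq aG/C$ everywhere, and
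\[
\theta^2T_{ij}=\nu_j(\psi_i)\geq\frac aC\,\nu_j(G)=\frac aC\,q(\psi_j,G)=\frac aC\int_{\mathcal B}\psi_j\geq ca^2 .
\]
This gives (ii) with $C_1=3C_2$ when $r$ is small.
\end{proof}

We now fix $\delta$ so that $C_1\sqrt\delta\leq1/400$. Put $\epsilon_0=e^{-1/(200r)}$, and fix $r$ so small that for every $e=\{i,j\}$,
\begin{equation}\label{eq:signs}
T_{ij}\leq\tfrac12\epsilon_0|B_{ij}|\ \text{ if }p_e=0,\qquad T_{ij}\geq2\epsilon_0|B_{ij}|\ \text{ if }p_e=1 .
\end{equation}

\section{Tuning the wells}\label{sec:tuning}

\subsection{Stretching the domains}
Fix $g\in C_c^\infty(-1,1)$ with $g(t)=t$ for $|t|\leq\frac12$. For small $z\in\R^{N+1}$, let $\Omega_{p,z}$ be the image of $\Omega_p$ under the map
\[
(\xi,s,y)\mapsto\Big(\xi+\sum_iz_i\,g(\xi-\pi i),\ s,\ y\Big).
\]
This domain is still convex. Indeed, \eqref{eq:d2} and \eqref{eq:d3} have the form $y^2>g_1(\xi)+g_2(s)$, where $g_1$ is piecewise smooth, has convex corners, and satisfies $g_1''\geq-1$. After the change of variable we have $g_1''\geq-1-C|z|\geq-2$, as \eqref{eq:convex} requires. The last inequality of \eqref{eq:d1} has similar room to spare.

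We pull functions on $\Omega_{p,z}$ back to $\Omega_p$. With $\sigma=1+\sum_iz_ig'(\xi-\pi i)$, the mass becomes $\int\sigma v^2y^{-2}$, and $q$ becomes
\[
q^z(v)=\int\sigma^{-1}(\partial_\xi v)^2+\sigma\big(|\nabla_sv|^2+(\partial_yv)^2-\kappa y^{-2}v^2\big).
\]
In particular,
\begin{equation}\label{eq:qz}
|q^z(u,v)-q(u,v)|\leq C|z|\,\|\nabla u\|\,\|\nabla v\|.
\end{equation}
Let $X=\int(\partial_\xi\phi_i)^2$. By \eqref{eq:ellK} and \eqref{eq:slice}, $c\leq X\leq\kappa$. Since $\sigma=1+z_i$ on $\W_i$ and $q(\phi_i)=0$,
\begin{equation}\label{eq:diag}
q^z(\phi_i)=\big((1+z_i)^{-1}-(1+z_i)\big)X=-2Xz_i+O(|z|^2).
\end{equation}

\subsection{Computing the effective matrix}
Let $J$ send the $i$-th basis vector of $\R^{N+1}$ to the function on $\Omega_{p,z}$ which corresponds to $\phi_i$. Write $\lambda_*=\kappa+n(n-2)/4$.

\begin{proposition}\label{prop:Phi}
Fix $Z>0$ and let $z=\theta^2\zeta$ with $\zeta\in[-Z,Z]^{N+1}$. For small $h$, the pair $(\Omega_{p,z},J)$ is admissible, and uniformly in $p$ and $\zeta$,
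\[
\Phi=\lambda_*I+\theta^2\big(-T(p)-2X\diag(\zeta)+o(1)\big).
\]
\end{proposition}

\begin{proof}
We use the functions $u_i=\phi_i+\psi_i$. Since $q(\phi_i,\phi_j)=0$ and $q(\phi_i,\psi_j)=-\theta^2T_{ij}$, we have $q(u_i,u_j)=-\theta^2T_{ij}$. Together with \eqref{eq:qz}, \eqref{eq:diag} and $\|\nabla\psi_i\|\leq C\theta$, this gives
\begin{equation}\label{eq:entries}
q^z(u_i,u_j)=\theta^2\big(-T_{ij}-2X\zeta_i\delta_{ij}+O(\theta)\big).
\end{equation}

Next we show that $u_i$ nearly solves the equation on all of $\Omega_p$. For $v\in H_0^1(\Omega_p)$, we have $q(\psi_i,\chi v)=\nu_i(v)$, and hence $q(u_i,v)=q(\psi_i,(1-\chi)v)$. The last expression involves only the region $y\leq2w$. Applying \eqref{eq:psi} with $\Psi=c_1w^{-1}(\sqrt w-\max\{y,2w\})_+$ bounds it by $C\theta e^{-c/\sqrt h}\|\nabla v\|$. By \eqref{eq:qz} and $\theta\leq Ce^{-c/\sqrt h}$,
\begin{equation}\label{eq:res}
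|q^z(u_i,v)|\leq\mathcal R\|\nabla v\|,\qquad \mathcal R=O\big(\theta e^{-c/\sqrt h}\big).
\end{equation}

Stretching changes Rayleigh quotients by a factor $1+O(\theta^2)$, so Lemma~\ref{lem:gap} holds for $\Omega_{p,z}$ with a smaller constant. The $u_i$ are orthonormal up to $O(\theta)$, so by \eqref{eq:entries} the first $N+1$ eigenvalues are at most $\kappa+O(\theta^2)$. They are therefore separated from the next one, and $q^z(v)\geq c_rh^2\|\nabla v\|^2$ whenever $\PP v=0$.

Let $u_i^\perp=u_i-\PP u_i$. Since $q^z(u_i^\perp)=q^z(u_i,u_i^\perp)$, estimate \eqref{eq:res} yields
\[
\|\nabla u_i^\perp\|=O(\mathcal R/h^2)=o(1),\qquad q^z(u_i^\perp)=O(\mathcal R^2/h^2)=o(\theta^2).
\]
It follows that $q^z(\PP u_i,\PP u_j)=q^z(u_i,u_j)+o(\theta^2)$. It also follows that $\PP u_i$ and $\PP\phi_i$ are both within $o(1)$ of $\phi_i$. Thus the pair is admissible, and the map sending the $i$-th basis vector to $\PP u_i$ equals $US$ for a matrix $S=I+o(1)$. The matrix with entries $q^z(\PP u_i,\PP u_j)$ is $S^*(\Phi-\lambda_*I)S$, so the claim follows from \eqref{eq:entries}.
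\end{proof}

\subsection{The continuity argument}
Consider the symmetric matrix
\[
\theta^{-2}(\Phi-\lambda_*I)-\epsilon_0B=-T(p)-2X\diag(\zeta)-\epsilon_0B+o(1)
\]
as a function on the box $[0,1]^E\times[-Z,Z]^{N+1}$. By \eqref{eq:signs}, its entry with index $e=\{i,j\}$ is positive on the face $p_e=0$ and negative on the face $p_e=1$, once $h$ is small. Since $X\geq c$ and $T_{ii}\leq C$, we may fix $Z$ independently of $h$ so that its $i$-th diagonal entry is positive on the face $\zeta_i=-Z$ and negative on the face $\zeta_i=Z$.

Proposition~\ref{prop:cont} now gives a convex domain, smooth or polyhedral as desired, with
\[
\Phi=\lambda_*I+\epsilon_0\theta^2B .
\]
Its first $N+1$ eigenvalues are $\lambda_*$ and $\lambda_*+\epsilon a_k$, where $\epsilon=\epsilon_0\theta^2$, and the next one is strictly larger. As $\theta$ is positive, is continuous in $h$, and tends to zero, every sufficiently small $\epsilon$ occurs. This proves Theorem~\ref{thm:D}.\qed

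\section{Necks insulate crossing wires}\label{sec:neumann}

We turn to Theorem~\ref{thm:N}. Put $d=n-1\geq2$ and write $x=(x_1,x_2,x')$ with $x'\in\R^{d-2}$. In this section the energy and norm are the hyperbolic ones,
\[
\E(u)=\int_\Omega|\nabla u|^2y^{1-d}\,dx\,dy,\qquad \|u\|^2=\int_\Omega u^2y^{-1-d}\,dx\,dy,
\]
where $\nabla$ is still the Euclidean gradient. Let $I(h)=\int_h^1y^{1-d}dy$. Because $d\geq2$, this tends to infinity as $h\to0$.

For $e=\{i,j\}$, the conductance $c_e$ ranges over $[\frac12|B_{ij}|,2|B_{ij}|]$. Let $B_c$ be the matrix of the quadratic form
\[
Q_c(f)=\sum_{e=\{i,j\}}c_e(f_i-f_j)^2,\qquad f\in\R^{N+1}.
\]
We choose parameters in the order $\vartheta,M,h_1,\sigma,W,h_0$. The number $M$ is large and the others are small, each depending on all those before it. Constants $C$ depend only on $n,N,B$, and all estimates are uniform in $c$.

\subsection{The domains}
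Let $D=(0,3E+3)\times(-2,6N+2)\times(-1,1)^{d-2}$. We single out three kinds of subsets of $\overline D$.
\begin{enumerate}[label=(\roman*)]
\item The \emph{row} $H_i$ is the set where $|x_2-6i|\leq1$.
\item For $i\in e$, the \emph{patch} $U_{i,e}\subset H_i$ is the closed cube of side $1$ centered at $(3k_e,6i,0)$.
\item For $e=\{i,j\}$ with $i<j$, the \emph{wire} $S_e$ is the set where $|x_1-3k_e|\leq W$, $|x'|_\infty\leq W$ and $6i\leq x_2\leq6j$.
\end{enumerate}
The wire $S_e$ has cross-section $\omega=(2W)^{d-1}$, and its length between its two patches is $\ell_e=6(j-i)-1$. Define $h_e$ by
\begin{equation}\label{eq:he}
\omega I(h_e)=Mc_e\ell_e .
\end{equation}
For small $W$ we have $h_e<\min\{h_1,\vartheta\}$. Let $h_*>0$ be the least value of $h_e$ over all $e$ and $c$, and take $h_0<h_*$. Let $\beta(x)$ equal $h_0$ on the patches, $h_e$ on the rest of $S_e$, $h_1$ on the rest of the rows, and $1$ elsewhere.

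\begin{definition}[The domains $\Omega_c$]
Let $\eta>0$ be the function for which $\eta^2+|x|^2$ is the largest convex minorant of $\beta^2+|x|^2$ on $\overline D$. With $R^2=4+\sup_D|x|^2$, set
\[
\Omega_c=\{(x,y):\ x\in D,\ y>\eta(x),\ |x|^2+y^2<R^2\}.
\]
\end{definition}

This is a bounded convex domain which depends continuously on $c$, and $h_0\leq\eta\leq\beta$. Lower bounds on $\eta$ come from affine minorants: if $\beta^2\geq\rho^2-|\cdot-\hat x|^2$ on $\overline D$ for some $\hat x$ and $\rho$, then the same inequality holds for $\eta^2$. Taking $\hat x=x$ and $\rho^2=\min(\beta^2+|\cdot-x|^2)$, we find that
\begin{equation}\label{eq:cone}
(x,y)\in\Omega_c\quad\Longrightarrow\quad\beta(\bar x)^2+|x-\bar x|^2\leq y^2\ \text{ for some }\bar x\in\overline D .
\end{equation}

In particular, a point of $\Omega_c$ with $y<h_*$ has $x$ within distance $y$ of a patch. Let $\Omega^i$ be the set of such points that belong to the $N$ patches of the $i$-th row. As $h_0\to0$, each $\Omega^i$ has volume $(1+o(1))m$, where
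\[
m=Nh_0^{-d}/d ,
\]
and the rest of $\Omega_c$ has bounded volume.

\subsection{An upper bound on the energy}
Given $f\in\R^{N+1}$, let $F(x_2)$ be the continuous function which equals $f_i$ for $|x_2-6i|\leq2$ and is affine in between. For $e=\{i,j\}$ with $i<j$, let $F_e$ be the continuous function which is affine on
\[
K_e=[6i+\tfrac12+\vartheta,\ 6j-\tfrac12-\vartheta]
\]
and equals $F$ elsewhere. Put $\varrho_e=(|x_1-3k_e|^2+|x'|^2+y^2)^{1/2}$. Let $\chi_e$ equal $1$ for $\varrho_e\leq\sigma^2$, vanish for $\varrho_e\geq\sigma$, and be affine in $\log\varrho_e$ in between. Our test function is
\[
u_f=F+\sum_e\chi_e(F_e-F).
\]
Note that $u_\one=1$.

\begin{lemma}\label{lem:upper}
For all $f\in\R^{N+1}$,
\[
M^{-1}\E(u_f)\leq Q_c(f)+C\vartheta|f|^2,\qquad \big|m^{-1}\|u_f\|^2-|f|^2\big|\leq\vartheta|f|^2 .
\]
\end{lemma}

\begin{proof}
The second claim holds for small $h_0$, because $u_f=f_i$ on $\Omega^i$ and $|u_f|\leq|f|$ everywhere. For the first, let $\rho=\frac12\min\{h_1,\vartheta\}$, and assume that $\sigma$ is much smaller than $\rho$ and that $W\leq\sigma^4$. Let $A_e=\Omega_c\cap\{\varrho_e<\sigma,\ x_2\in K_e\}$.

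{\bf Away from the wires.} Outside the sets $A_e$ we have $u_f=F$, whose gradient is supported at distance at least $1$ from the rows. Consider a point of this support with $y<1$. By \eqref{eq:cone}, $x$ is within distance $y$ of some wire $S_e$, and then $x_2\in K_e$. Hence $\varrho_e\geq\sigma$, which forces $y\geq\sigma/3\geq W$. The set of such points at height $y$ thus has measure at most $Cy^{d-1}$. So the energy outside the sets $A_e$ is at most $C|f|^2$, and we take $M\geq1/\vartheta$.

{\bf The neck above a wire.} We claim that every point of $A_e$ satisfies
\begin{equation}\label{eq:neck}
y\geq h_e,\qquad t:=\dist(x,S_e)\leq y^2/\rho .
\end{equation}
The first inequality follows from \eqref{eq:cone}, as the patches are at distance at least $\vartheta$. For the second, suppose that $t>0$. Consider the open ball of radius $\rho$ in $\R^d$ which touches $S_e$ at the point nearest to $x$ and whose center lies on the ray from that point through $x$. It meets no wire and no patch, so $\beta\geq h_1\geq\rho$ on it. Therefore $y^2\geq\eta(x)^2\geq\rho^2-(\rho-t)^2\geq\rho t$, as claimed. This holds even where the wire passes under another row.

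By \eqref{eq:neck}, the section of $A_e$ with $x_2$ and $y$ fixed has measure at most
\[
(2W+2y^2/\rho)^{d-1}\leq(1+\vartheta)\,\omega+C_\vartheta(y^2/\rho)^{d-1}.
\]
Where $\varrho_e\leq\sigma^2$ we have $u_f=F_e$. By \eqref{eq:he}, the energy of this part of $A_e$ is at most
\[
\frac{(f_i-f_j)^2}{\ell_e-2\vartheta}\Big((1+\vartheta)Mc_e\ell_e+C_\vartheta\rho^{1-d}\sigma^d\Big).
\]
Where $\sigma^2<\varrho_e<\sigma$, estimate \eqref{eq:neck} gives $y\geq\sigma^2/3$, and so $W\leq9y^2$. The section then has measure at most $C(y^2/\rho)^{d-1}$, and the energy of this part is at most
\[
C\rho^{1-d}|f|^2\int_{\sigma^2/3}^\sigma\Big(y^{d-1}+\frac{y^{d-3}}{\log^2(1/\sigma)}\Big)dy\leq\frac{C\rho^{1-d}|f|^2}{\log(1/\sigma)} .
\]
Taking $\sigma$ small and summing over $e$ proves the lemma.
\end{proof}

\subsection{A lower bound on the energy}
For $u\in H^1(\Omega_c)$, let $f_i=f_i(u)$ be the average of $u(\cdot,h_1)$ over $H_i$.

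\begin{lemma}\label{lem:lower}
For all $u\in H^1(\Omega_c)$,
\[
Q_c(f)\leq(1+C\vartheta)M^{-1}\E(u),\qquad m^{-1}\|u\|^2\leq(1+C\vartheta)|f|^2+C\vartheta M^{-1}\E(u).
\]
\end{lemma}

\begin{proof}
By density we may take $u$ smooth up to the boundary. Write $\E=\E(u)$, and let $\E(x)=\int|\nabla u|^2y^{1-d}dy$ be the energy of the vertical segment of $\Omega_c$ over $x$. For two points of this segment, Cauchy--Schwarz gives
\begin{equation}\label{eq:column}
|u(x,y)-u(x,y')|^2\leq(y')^d\,\E(x)\qquad(y<y').
\end{equation}

{\bf The function is nearly constant on a row.} For $h_1<y<1$, Poincar\'e's inequality on $H_i$ and \eqref{eq:column} give
\[
\int_{H_i}|u(x,h_1)-f_i|^2dx\leq C\int_{H_i}|\nabla_xu(x,y)|^2dx+2y^d\E .
\]
Multiplying by $y^{1-d}$ and integrating in $y$ bounds the left side by $C\E/I(h_1)$. Using \eqref{eq:column} again,
\begin{equation}\label{eq:row}
\int_{H_i}\ \sup_{\eta(x)\leq y\leq h_1}|u(x,y)-f_i|^2\,dx\leq\tau\E,\qquad \tau=C\Big(h_1^d+\frac1{I(h_1)}\Big).
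\end{equation}
We choose $h_1$ so that $M\tau\leq\vartheta^3$.

{\bf The mass.} The integral of $y^{-1-d}$ over any vertical segment of $\Omega_c$ is at most $m$. By \eqref{eq:row}, the integral of $|u-f_i|^2$ over $\Omega^i$, with respect to hyperbolic volume, is therefore at most $m\tau\E$. So the sets $\Omega^i$ contribute at most $(1+C\vartheta)m|f|^2+C\vartheta^{-1}m\tau\E$ to $\|u\|^2$. On the rest of the domain $y\geq h_*$. By \eqref{eq:column} and Poincar\'e's inequality on $D\times(1,2)$, this part contributes at most $Ch_*^{-1-d}(\E+|f|^2)$. Taking $h_0$ small gives the second claim.

{\bf The wires.} Fix $e=\{i,j\}$ with $i<j$, and let $\E_e$ be the energy of $u$ in $S_e\times(h_e,h_1)$. These sets are disjoint, so $\sum_e\E_e\leq\E$. Let
\[
S^-=S_e\cap\{6i+\tfrac12-\vartheta<x_2<6i+\tfrac12\}\subset U_{i,e}.
\]
Translation by $\ell_e+\vartheta$ in the $x_2$ direction carries $S^-$ into $U_{j,e}$. Denote by $u^-$ the restriction of $u$ to $S^-\times(h_e,h_1)$, and by $u^+$ the restriction of its translate. Let $\|\cdot\|_*$ be the $L^2$ norm on this set with weight $y^{1-d}$. Integrating along the wire gives
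\[
\|u^+-u^-\|_*^2\leq\vartheta(\ell_e+\vartheta)\E_e .
\]
Let $\bar u(y)$ be the average of $u(\cdot,y)$ over $U_{i,e}$. The one-dimensional Sobolev inequality in $x_1$ and Poincar\'e's inequality give
\[
\int_{S^-}|u-\bar u(y)|^2dx\leq CW\int_{U_{i,e}}|\nabla_xu|^2dx ,
\]
while $|\bar u(y)-f_i|^2\leq\tau\E$ by \eqref{eq:row}. With \eqref{eq:he} and $W\leq\vartheta^3$, we obtain
\[
\|u^--f_i\|_*^2\leq C(W+M\tau)\E\leq C\vartheta^3\E .
\]
The same bound holds for $u^+-f_j$. Finally, $\|1\|_*^2=\vartheta(Mc_e\ell_e-\omega I(h_1))$, and $\omega I(h_1)\leq\vartheta$ for small $W$. The triangle inequality now gives
\[
\sqrt{Mc_e\ell_e-\vartheta}\ |f_i-f_j|\leq\sqrt{(\ell_e+\vartheta)\E_e}+C\vartheta\sqrt\E .
\]
Squaring, dividing by $\ell_e$, and summing over $e$ proves the first claim.
\end{proof}

\subsection{A second continuity argument}
Put $\epsilon=M/m$ and $\hat\mu_k=\mu_k(\Omega_c)/\epsilon$. Let $0=\alpha_0<\alpha_1\leq\dots\leq\alpha_N$ be the eigenvalues of $B_c$. Lemma~\ref{lem:upper} and the min-max principle give $\hat\mu_N\leq C$.

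By Lemma~\ref{lem:lower}, the map $u\mapsto f(u)$ is injective on the span of the eigenfunctions for $\mu_0,\dots,\mu_k$ whenever $C\vartheta\hat\mu_k<1$. It cannot be injective for $k=N+1$. For $k\leq N$, the min-max principle for $B_c$ applies to the image. Hence
\begin{equation}\label{eq:mu}
\hat\mu_{N+1}\geq\frac1{C\vartheta},\qquad \hat\mu_k\geq\alpha_k-C\vartheta\quad(1\leq k\leq N).
\end{equation}

For $f\in\one^\perp$, let $Jf=m^{-1/2}u_f$ on $\Omega_c$, extended by zero. By Lemma~\ref{lem:upper} and polarization, the component of $Jf$ along the constants has norm at most $C\vartheta|f|$. By Lemma~\ref{lem:upper} and \eqref{eq:mu}, its component along the eigenfunctions of index greater than $N$ has squared norm at most $C\vartheta|f|^2$. So $(\Omega_c,J)$ is admissible and $J^*\PP J=I+O(\vartheta)$.

Projection does not increase energy, so Lemma~\ref{lem:upper} gives $\epsilon^{-1}\Phi\leq B_c+C\vartheta I$ on $\one^\perp$. By \eqref{eq:mu}, the trace of $\epsilon^{-1}\Phi$ is at least that of $B_c$ minus $C\vartheta$. A non-negative matrix with small trace is small, and therefore
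\[
\epsilon^{-1}\Phi=B_c+O(\vartheta).
\]

Extend $\Phi$ to $\R^{N+1}$ by setting $\Phi\one=0$. For small $\vartheta$, the entry of $\epsilon^{-1}\Phi-B$ with index $e=\{i,j\}$ is positive on the face $c_e=\frac12|B_{ij}|$ and negative on the face $c_e=2|B_{ij}|$. Proposition~\ref{prop:cont} gives a convex domain, smooth or polyhedral as desired, for which all these entries vanish. Since both matrices annihilate $\one$, we have $\Phi=\epsilon B$. As $h_0\to0$, the number $\epsilon=M/m$ takes every sufficiently small value. This proves Theorem~\ref{thm:N}.\qed

\appendix
\section{Continuity of the effective matrix}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:cont}]
We first recall why $\Phi$ is continuous. Let $\Omega_k\to\Omega$ be bounded convex domains. In the chart \eqref{eq:chart} they are Euclidean convex sets which contain a fixed ball and lie in a fixed compact subset of the image. They therefore have uniformly bounded $H^1$ extension operators \cite{Che}.

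Suppose that $f_k\to f$ weakly in $L^2(\Hy^n)$, and let $u_k$ solve $(1-\Delta)u_k=f_k$ in $\Omega_k$. Extend $u_k$ by these operators in the Neumann case, and by zero in the Dirichlet case. A subsequence of the extensions converges weakly in $H^1$ and strongly in $L^2$. The volume of $\Omega_k\triangle\Omega$ tends to zero, so we may pass to the limit in the weak equation. We use smooth test functions in the Neumann case, and test functions compactly supported in $\Omega$ in the Dirichlet case. In the latter case the limit vanishes outside $\Omega$, and so belongs to $H_0^1(\Omega)$. In both cases it is the solution on $\Omega$ with data $f$.

Thus the resolvents, extended by zero, converge in operator norm on $L^2(\Hy^n)$. It follows that admissibility is an open condition, and that $\PP$, $(-\Delta)\PP$ and $\Phi$ depend continuously on an admissible pair. The Poincar\'e--Miranda theorem \cite{Mir} says that a continuous map from a box to $\R^m$ with the stated signs on opposite faces has a zero. This proves the first assertion.

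For the second, we approximate the family before applying that theorem. In the chart \eqref{eq:chart}, average the support function of $\Omega_\alpha$ over rotations against a smooth approximate identity on $SO(n)$, and add the support function of a small ball. The resulting domain is smooth with positive Euclidean principal curvatures. Its hyperbolic principal curvatures are also positive, because the two metrics have the same geodesics. Alternatively, intersect the supporting half-spaces of $\Omega_\alpha$ whose normals belong to a fixed fine net of the sphere, which gives a polyhedron. Each operation is continuous in $\alpha$ and moves the domains by a uniformly small amount. Since the box is compact, admissibility and the strict signs on its faces are preserved.
\end{proof}

\end{document}
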